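\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\MS}{M_{SUSY}}
\newcommand{\MG}{M_{GUT}}
\begin{document}

\begin{titlepage}
\vspace*{10mm}
\begin{center}
{\Large\bf Top--Bottom--Tau Unification at Low $\tan\beta$\\[2mm]
and Lepton Mixing with Broken R--Parity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{abstract}
We consider Yukawa unification in the supersymmetric Standard Model with
bilinear R--Parity violation. With one generation, top-bottom-tau
unification is confined to large $\tan\beta$. We show analytically that
with three generations it holds over the whole range
$1.5\le\tan\beta'\le39$ of the basis--independent ratio of vacuum
expectation values. For $\tan\beta'\le9$ the strange and muon couplings
can be unified as well. No Yukawa threshold corrections are needed, and
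the tree--level neutrino mass can be arbitrarily small. If the slepton
soft terms are family universal, unification also fixes the flavour
content of the heaviest neutrino. At low $\tan\beta'$ one finds
$\sin\theta_{13}\simeq m_sm_b/m_\mu m_\tau$ and
$|U_{\tau3}|^2\simeq1-m_b^2/m_\tau^2$, with the mass ratios taken at the
unification scale. For superpartners near $10^{10}$ GeV, where the Higgs
mass and the atmospheric mass scale are both reproduced, this gives
$\sin\theta_{13}\simeq0.154$ and $\sin^2\theta_{23}\simeq0.45$. The
electron and down quark couplings cannot be unified in this regime.
\end{abstract}
\end{titlepage}

The Standard Model (SM) accommodates the masses and mixings of the quarks
and charged leptons, but relates none of them to each other. Neutrino
oscillations have added more parameters of this kind. For the normal
ordering, the latest global fit \cite{NuFit} gives
$\sin\theta_{13}=0.150\pm0.002$ and
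$\sin^2\theta_{23}=0.480^{+0.025}_{-0.015}$, with $3\sigma$ ranges
0.144--0.155 and 0.442--0.579.

Grand Unified Theories (GUTs) with supersymmetry (SUSY) are a natural
place to look for such relations, since in the Minimal Supersymmetric
Standard Model (MSSM) \cite{Martin} the gauge couplings come close to one
another at $\MG\approx2\times10^{16}$ GeV. The superpartner scale $\MS$ is
unknown. A Higgs mass of 125 GeV allows it to be as high as $10^{10}$ GeV
or so, provided that the ratio $\tan\beta$ of the Higgs vacuum expectation
values (VEVs) is close to one \cite{GS}.

The simplest $SU(5)$ models give $h_b=h_\tau$ and $h_s=h_\mu$ at $\MG$
\cite{SU5}, and the simplest $SO(10)$ models add $h_t=h_b$ \cite{ALS}.
Without threshold corrections the MSSM gives instead $h_\tau/h_b\approx1.3$
and $h_\mu/h_s\approx4.3$ \cite{AHS}. Moreover, $t-b-\tau$ unification
needs $\tan\beta\approx50$ and a special SUSY spectrum \cite{HRS,BDR}. One
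can lower $\tan\beta$ by mixing the light Higgs doublets with those of
additional GUT multiplets \cite{CDWR}, but then $h_t\neq h_b$ just below
$\MG$.

D\'\i az, Ferrandis, Rom\~ao and Valle \cite{DFRV} found that a bilinear
R--Parity violating term for the third generation permits $b-\tau$
unification at any $\tan\beta$, at the cost of adjusting the tau sneutrino
VEV. They obtained $t-b-\tau$ unification only for
$54\lesssim\tan\beta\lesssim59$. The same model was studied further in
refs.~\cite{DFRV2,DFV}, and trilinear couplings were shown to affect
$b-\tau$ unification in a similar way \cite{ADD}. The strongest result we
know of is due to Bajc and Di Luzio \cite{BDL}, who corrected all three
$SU(5)$ mass relations with R--Parity violating terms. Their solution
involves a large electron--higgsino mixing, and the neutrino mass is kept
small by a cancellation between the bino and the wino. The top quark
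coupling is not unified there, and each mass relation is fitted with a
parameter of its own.

In this letter we show that the three--generation bilinear model removes
the restriction of $t-b-\tau$ unification to large values of the physical
$\tan\beta$, and allows $s-\mu$ unification at the same time. We give the
necessary and sufficient condition for this in a vacuum with a small
neutrino mass. We then show that the sneutrino VEVs required by
unification determine $\theta_{23}$ and $\theta_{13}$, so that the fit
becomes a test. A link between $m_\tau/m_b$ and $\theta_{23}$ was proposed
by Barr and Dorsner \cite{BD} in models with lopsided mass matrices, where
$m_s/m_\mu$ is fixed only in order of magnitude. Large sneutrino VEVs with
heavy superpartners were used by Liu \cite{Liu}, together with a family
symmetry, as a source of lepton masses and mixings. We are not aware of an
earlier derivation of the relation for $\theta_{13}$.

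The superpotential is
\begin{equation}
W=h^U_{ij}\widehat Q_i\widehat U_j\widehat H_u
 +h^D_{ij}\widehat Q_i\widehat D_j\widehat H_d
 +h_i\widehat L_i\widehat R_i\widehat H_d
 +(\mu\widehat H_d+\epsilon_i\widehat L_i)\widehat H_u ,
\label{W}
\end{equation}
where $(h_1,h_2,h_3)=(h_e,h_\mu,h_\tau)$ are in increasing order and our
$\epsilon_3$ differs in sign from that of ref.~\cite{DFRV}. We take the
bilinear and soft parameters to be real. We write $L_0=H_d$,
$\mu_\alpha=(\mu,\epsilon_i)$ and $v_\alpha=(v_d,v_i)$, where
$v_\alpha/\sqrt2$ and $v_u/\sqrt2$ are the VEVs of $L_\alpha$ and $H_u$,
and define
\begin{equation}
v_L^2=\sum_\alpha v_\alpha^2,\qquad
\tan\beta=\frac{v_u}{v_d},\qquad
\tan\beta'=\frac{v_u}{v_L},\qquad
\rho=\frac{v_d}{v_L}=\frac{\tan\beta'}{\tan\beta}.
\end{equation}
With $v^2=v_u^2+v_L^2=(246\ {\rm GeV})^2$, the quark masses and the
coefficient of $|H|^4$ in the SM potential at $\MS$ are
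\begin{equation}
m_t=\frac{h_tv}{\sqrt2}\sin\beta',\qquad
m_{b,s}=\frac{h_{b,s}v_d}{\sqrt2},\qquad
\lambda=\frac{g^2+g'^2}{8}\cos^22\beta' .
\label{match}
\end{equation}
The condition $h_t=h_b$ always forces $v_u/v_d\approx m_t/m_b$. However, it
is $\tan\beta'$ which is invariant under rotations of the four doublets
$L_\alpha$ \cite{DFRV2}, and which replaces the MSSM $\tan\beta$ in the
Higgs sector. The $t-b-\tau$ solutions of ref.~\cite{DFRV} have
$|v_3|\lesssim5$ GeV, and hence $\tan\beta'\gtrsim35$.

Let the soft terms of the doublets be
$\tilde m_u^2|H_u|^2+\tilde m_\alpha^2|L_\alpha|^2
-(B_\alpha\mu_\alpha L_\alpha H_u+{\rm h.c.})$. The tadpole equations for
$v_\alpha$ read
\begin{equation}
v_\alpha=k_\alpha\mu_\alpha,\qquad
k_\alpha=\frac{B_\alpha v_u-\sum_\gamma\mu_\gamma v_\gamma}
{\tilde m_\alpha^2+\frac12m_Z^2\cos2\beta'}\qquad(\hbox{no sum on }\alpha).
\label{tad}
\end{equation}
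Any set of VEVs is therefore a stationary point for suitable $B_\alpha$,
with $\tilde m_u^2$ fixed by the remaining tadpole equation.

For $\tan\beta'\ge1$ and $\tilde m_\alpha^2>m_Z^2/2$ this point is a global
minimum of the tree--level potential of the doublets. Indeed, let
$\Delta=|H_u|^2-\sum|L_\alpha|^2$, with vacuum value $\Delta_0\ge0$. The
$D$--terms are at least $\frac18(g^2+g'^2)(2\Delta_0\Delta-\Delta_0^2)$ and
the quartic $F$--terms are non--negative, with equality in the vacuum. The
potential is thus bounded below by a constant plus a quadratic form, whose
$5\times5$ matrix annihilates $(v_u,v_\alpha)$ by the tadpole equations.
The $4\times4$ block belonging to $L_\alpha$ is positive definite, so the
other four eigenvalues are positive and the form is non--negative.

We assume that the gaugino and higgsino masses are well above $m_Z$. One
neutrino then acquires the tree--level mass \cite{HS,Banks,Hirsch}
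\begin{equation}
m_{\nu_3}=\frac{v_L^2\sin^2\xi}{4}
\left|\frac{g^2}{M_2}+\frac{g'^2}{M_1}\right| ,
\label{mnu}
\end{equation}
where $\xi$ is the angle between $v_\alpha$ and $\mu_\alpha$. The light
leptons span the space orthogonal to $\mu_\alpha$, and the massive neutrino
lies along the projection of $v_\alpha$ on this space. For $M_1=M_2=M$, a
mass of 0.05 eV corresponds to
$\sin^2\xi\cos^2\beta'\approx10^{-4}\,(M/10^{10}\ {\rm GeV})$. We shall
therefore work at small $\xi$. This does not restrict the size of the
$v_i$.

The charged leptons mix with the charginos through
\begin{equation}
{\bf M}_C=\begin{pmatrix} M_2 & gv_u/\sqrt2 & 0\\
gv_\alpha/\sqrt2 & \mu_\alpha & A^T\end{pmatrix},\qquad
(A\psi)_i=d_i(\psi_i-x_i\psi_0),
\end{equation}
where $d_i=h_iv_d/\sqrt2$ and $x_i=v_i/v_d$. Their mass matrix is the
restriction of the $3\times4$ matrix $A$ to the light space. Note that $A$
annihilates $v_\alpha$.

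Let $\omega$ be the unit vector along the part of $\mu_\alpha$ orthogonal to
$v_\alpha$. A rotation by $\xi$ in the plane of $\mu_\alpha$ and $v_\alpha$
maps the light space onto the space orthogonal to $v_\alpha$. After this
rotation the massive neutrino is $\omega$, and the charged lepton matrix is
\begin{equation}
A\,[\,1-(1-\cos\xi)\,\omega\omega^T\,].
\label{rot}
\end{equation}
Each charged lepton mass thus lies between $\cos\xi$ and 1 times the
corresponding singular value of $A$. We drop the $O(\xi^2)$ term. What
follows for the masses is exact at $\xi=0$, which eq.~(\ref{tad}) allows.

Now $(AA^T)_{ij}=d_i^2\delta_{ij}+d_ix_id_jx_j$ is a diagonal matrix plus a
term of rank one, and can be treated by a standard method \cite{Golub}.
With $(m_1,m_2,m_3)=(m_e,m_\mu,m_\tau)$, its characteristic polynomial gives
\begin{equation}
f(z)\equiv1+\sum_i\frac{d_i^2x_i^2}{d_i^2-z}
=\prod_j\frac{m_j^2-z}{d_j^2-z}.
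\label{sec}
\end{equation}
The residues determine the sneutrino VEVs,
\begin{equation}
x_i^2=\frac{\prod_j(m_j^2-d_i^2)}{d_i^2\prod_{j\neq i}(d_j^2-d_i^2)} .
\label{vevs}
\end{equation}
Since the rank--one term is non--negative, the eigenvalues interlace:
\begin{equation}
d_1\le m_e\le d_2\le m_\mu\le d_3\le m_\tau .
\label{inter}
\end{equation}
Conversely, if eq.~(\ref{inter}) holds, then eq.~(\ref{vevs}) defines real
$x_i$. The two sides of eq.~(\ref{sec}) then have the same poles, residues
and limit at infinity, so the observed masses are reproduced. Mass formulae
of this type, in the hierarchical limit, appear in ref.~\cite{BDL}.

Setting $z=0$ in eq.~(\ref{sec}), and using $f(0)=v_L^2/v_d^2$, we obtain
\begin{equation}
\tan\beta'=r_1r_2r_3\tan\beta,\qquad r_i\equiv d_i/m_i\le1 .
\label{det}
\end{equation}
Unification fixes $\tan\beta$ and
\begin{equation}
r_2=\frac{m_s}{m_\mu}\frac{h_\mu}{h_s},\qquad
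r_3=\frac{m_b}{m_\tau}\frac{h_\tau}{h_b},
\label{rdef}
\end{equation}
where all quantities are taken at $\MS$. These are the ratios $m_s/m_\mu$
and $m_b/m_\tau$ extrapolated to $\MG$ with the running of the Yukawa
couplings. On the other hand, $r_1$ can take any value in $(0,1]$ through
the choice of $h_e$. Thus $t-b-\tau$ and $s-\mu$ unification are compatible
with the lepton masses {\sl if and only if}
\begin{equation}
\frac{m_e}{m_\mu}\le r_2\le1,\qquad
\frac{m_\mu}{m_\tau}\le r_3\le1,\qquad
\tan\beta'\le r_2r_3\tan\beta .
\label{crit}
\end{equation}
For $t-b-\tau$ unification alone $r_2$ is also free, and the last condition
becomes $\tan\beta'\le r_3\tan\beta$. The one--generation model has
$r_1=r_2=1$ and sits at the upper end of this range, which explains why it
needs large $\tan\beta'$.

To check eq.~(\ref{crit}) we need the renormalization group equations
(RGEs). The bilinear terms do not enter those of the dimensionless
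couplings, which are the same as in the MSSM \cite{Martin}. We use them at
one loop, neglecting quark mixing and the light Yukawa couplings on the
right--hand sides. Put $Y_f=h_f^2$ and $s=\ln(\MG/Q)/8\pi^2$, with $s=T$ at
$\MS$. Then
\begin{equation}
\begin{aligned}
\frac{d\ln Y_t}{ds}&=G_t-6Y_t-Y_b, &
\frac{du}{ds}&=\tfrac25g_1^2+Y_\tau-5(Y_t-Y_b),\\
\frac{d\ln(Y_s/Y_\mu)}{ds}&=G, &
\frac{dw}{ds}&=G-Y_t-3(Y_b-Y_\tau),
\end{aligned}
\label{rge}
\end{equation}
where $u=\ln(Y_t/Y_b)$, $w=\ln(Y_b/Y_\tau)$,
$G_t=\frac{16}{3}g_3^2+3g_2^2+\frac{13}{15}g_1^2$ and
$G=\frac{16}{3}g_3^2-\frac43g_1^2$. The boundary conditions at $s=0$ are
$u=w=0$ and $Y_s=Y_\mu$.

We define $\MG$ by $g_2=g_3$. Then $T=(\alpha_2^{-1}-\alpha_3^{-1})/16\pi$
in terms of the couplings at $\MS$, and $\MG\approx2\times10^{16}$ GeV in
all the cases below. The gauge integrals are
$\int_0^Tg_a^2ds=b_a^{-1}\ln[\alpha_a(\MG)/\alpha_a(\MS)]$, with
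$b_a=(33/5,1,-3)$. In particular,
\begin{equation}
r_2=\frac{m_s}{\gamma\,m_\mu},\qquad
\gamma=\exp\Big(\tfrac12\!\int_0^T\!G\,ds\Big)
=\left[\frac{\alpha_3(\MS)}{\alpha_3(\MG)}\right]^{8/9}
 \left[\frac{\alpha_1(\MS)}{\alpha_1(\MG)}\right]^{10/99}.
\label{r2}
\end{equation}

For the third generation we enclose the solution between explicit bounds.
First, $du/ds>0$ whenever $u=0$, so $Y_b\le Y_t$ throughout. Let $t=T-s$,
$\Gamma(t)=\int_0^tG_t\,dt'$ and $F(t)=\int_0^te^{-\Gamma(t')}dt'$, and let
$Y_0$ be the value of $Y_t$ at $\MS$. The first of eqs.~(\ref{rge}) is
$d(e^{-\Gamma}/Y_t)/dt=-(6+Y_b/Y_t)e^{-\Gamma}$. Integrating as in
ref.~\cite{IL},
\begin{equation}
\frac{Y_0e^{-\Gamma(t)}}{1-6Y_0F(t)}\le Y_t\le
\frac{Y_0e^{-\Gamma(t)}}{1-7Y_0F(t)},
\label{Yt}
\end{equation}
as long as the denominators are positive.

In our cases $g_2\le g_3$ and $g_1^2<1.2\,g_3^2$, so
$dG_t/dt=-16g_3^4+3g_2^4+\frac{143}{25}g_1^4<0$. Hence $\Gamma(t)$ is
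concave, and $\Gamma_Tt/T\le\Gamma(t)\le G_0t$, with $\Gamma_T=\Gamma(T)$
and $G_0=G_t(\MS)$. Replacing $\Gamma(t)$ by $\Gamma_Tt/T$ increases the
upper bound in eq.~(\ref{Yt}) and makes it monotonic in $t$. Therefore
\begin{equation}
Y_t\le Y_+\equiv\max\left\{Y_0,\
\frac{Y_0e^{-\Gamma_T}}{1-7Y_0T\phi(\Gamma_T)}\right\},\qquad
\phi(y)\equiv\frac{1-e^{-y}}{y}.
\label{Yplus}
\end{equation}
This also shows that the top mass can be fitted whenever
$Y_0=2m_t^2/v^2\sin^2\beta'$ satisfies $7Y_0T\phi(\Gamma_T)<1$. The value
$Y_t(\MS)$ depends continuously on the unified coupling $Y_t(\MG)$,
vanishes with it, and exceeds $Y_0$ once $Y_t(\MG)>Y_+$.

Next, $G$ increases with $s$. If $Y_+<G(\MG)$, then $dw/ds>0$ whenever
$w=0$, so $w\ge0$. It follows that
$0\le Y_b-Y_\tau=Y_b(1-e^{-w})\le Y_+w$, and hence
\[
G-Y_+-3Y_+w\le \frac{dw}{ds}\le G-Y_t .
\]
The left inequality gives
$w(T)\ge\int_0^T(G-Y_+)e^{-3Y_+(T-s)}ds$. Both factors increase with $s$,
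so by Chebyshev's inequality the mean of their product is at least the
product of their means. In the right inequality we integrate the lower
bound of eq.~(\ref{Yt}) and use $F(T)\ge T\phi(G_0T)$. For $u$ we use
$Y_\tau\le Y_+$. The result is
\begin{equation}
\begin{gathered}
(2\ln\gamma-Y_+T)\,\phi(3Y_+T)\le w(T)\le
2\ln\gamma+\tfrac16\ln[1-6Y_0T\phi(G_0T)],\\
0\le u(T)\le Y_+T+\tfrac25\int_0^Tg_1^2\,ds .
\end{gathered}
\label{bounds}
\end{equation}
These bounds enclose
\begin{equation}
r_3=\frac{m_b}{m_\tau}\,e^{-w(T)/2},\qquad
\tan\beta=\frac{m_t}{m_b}\,e^{-u(T)/2}.
\label{r3}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\hline
$\MS$ (GeV) & $10^5$ & $10^8$ & $10^{10}$ & $10^{12}$\\
\hline
$\alpha_1^{-1}$ & 54.43 & 49.88 & 46.84 & 43.82\\
$\alpha_2^{-1}$ & 33.07 & 36.48 & 38.77 & 41.06\\
$\alpha_3^{-1}$ & 16.56 & 24.36 & 29.54 & 34.71\\
$m_t$ (GeV) & 123.8 & 102.5 & 92.7 & 85.1\\
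$m_b$ (GeV) & 1.908 & 1.502 & 1.327 & 1.194\\
$m_\tau$ (GeV) & 1.784 & 1.779 & 1.760 & 1.732\\
$m_s$ (MeV) & 37.47 & 30.34 & 27.2 & 24.76\\
$\lambda$ & 0.050 & 0.015 & 0.002 & $-0.004$\\
\hline
$T$ & 0.3285 & 0.2411 & 0.1835 & 0.1262\\
$\Gamma_T$ & 1.484 & 0.891 & 0.609 & 0.383\\
$\gamma$ & 1.531 & 1.259 & 1.159 & 1.090\\
$G(\MG)$ & 1.70 & 1.44 & 1.31 & 1.20\\
$r_2$ & 0.2330 & 0.2303 & 0.2265 & 0.2227\\
\hline
$\tan\beta'$ & 3.9 & 1.7 & 1.2 & 1\\
$Y_0$ & 0.540 & 0.467 & 0.482 & 0.478\\
$Y_+$ & 0.540 & 0.467 & 0.488 & 0.503\\
$\tan\beta$ & 58--65 & 63--69 & 66--70 & 68--72\\
$r_3$ & 0.739--0.824 & 0.703--0.729 & 0.678--0.690 & 0.651--0.656\\
\hline
$\sin\theta_{13}$ & 0.159--0.183 & 0.159--0.166 & 0.152--0.156 & 0.144--0.146\\
$\sin^2\theta_{23}$ & 0.53--0.67 & 0.479--0.516 & 0.445--0.461 & 0.409--0.416\\
$|U_{e3}/U_{\mu3}|$ & 0.220--0.228 & 0.234 & 0.231 & 0.228\\
\hline
\end{tabular}
\caption{Solutions with $h_t=h_b=h_\tau$ and $h_s=h_\mu$ at $\MG$. The
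first block lists the SM inputs at $\MS$, with $m_\mu/m_\tau=0.05886$ and
$m_e/m_\mu=0.00475$ throughout. The second block does not depend on
$\tan\beta'$. In the third, $\tan\beta'$ is chosen to reproduce $\lambda$
within its error, which reaches $\pm0.005$ at the highest scale. The last
block follows from eq.~(\ref{N}) for universal slepton soft terms. The
intervals come from eq.~(\ref{bounds}) and do not include the other
uncertainties discussed in the text.}
\label{tab}
\end{table}

In Table~\ref{tab} we evaluate these expressions for four values of $\MS$.
No scan or numerical integration is involved. The inputs at $10^5$, $10^8$
and $10^{12}$ GeV are the running SM parameters of ref.~\cite{HZ}. Those at
$10^{10}$ GeV come from quadratic interpolation of $\alpha_a^{-1}$,
$m_f^{-2}$ and $\lambda$ in $\ln Q$, with weights $(-4/21,\,5/6,\,5/14)$.

Consider first arbitrary $\tan\beta'$, leaving the Higgs mass free as in
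ref.~\cite{DFRV}. Since $Y_+$ decreases with $\tan\beta'$, it is enough to
check our hypotheses at the lower end of the range. We take this to be
$\tan\beta'=1.5$ in the first column and $\tan\beta'=1$ in the others. There
$7Y_0T\phi(\Gamma_T)<0.88$ and $Y_+=1.34$, 1.27, 0.68 and 0.50. Each is
below $G(\MG)$, and the couplings stay perturbative.

In the first column eq.~(\ref{bounds}) gives $w(T)>0.22$, so $r_3<0.96$. In
the others $r_3\le m_b/m_\tau<1$. Also $r_3\ge m_b/\gamma m_\tau>0.6$. The
first two conditions of eq.~(\ref{crit}) are therefore satisfied. For the
third we use
\[
r_3\tan\beta\ge\frac{m_t}{\gamma\,m_\tau}\,e^{-u(T)/2}.
\]
For $\tan\beta'\ge2$ one has $Y_+=Y_0$, and the right side exceeds 39.9,
42.7, 43.4 and 43.8 in the four columns. Multiplied by $r_2$ it exceeds 9.
For $\tan\beta'<2$ the same estimate gives $r_2r_3\tan\beta>8$. Hence
solutions exist with
\begin{equation}
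\begin{aligned}
h_t=h_b=h_\tau&\quad\hbox{for every}\quad1.5\le\tan\beta'\le39,\\
h_t=h_b=h_\tau\ \hbox{ and }\ h_s=h_\mu
&\quad\hbox{for every}\quad1.5\le\tan\beta'\le9 .
\end{aligned}
\label{main}
\end{equation}
In the last three columns both ranges extend down to $\tan\beta'=1$.

As an example, for $\MS=10^{10}$ GeV and $\tan\beta'=1.2$, eq.~(\ref{vevs})
gives
\begin{equation}
(v_u;\,v_d,\,v_1,\,v_2,\,v_3)\approx(189;\,2.8,\,156,\,17.5,\,3.0)\ {\rm GeV}.
\label{point}
\end{equation}
The slepton $L_1$ has taken over the role of the second Higgs doublet (see
ref.~\cite{RBP} for a different realization of this idea). Its fermion
pairs with that of $H_u$, while the fermion in $H_d$ is a light lepton. Its
neutral component turns out to be the heaviest neutrino.

To see this, suppose that $L_1$ and $L_2$ have equal soft terms. Then
$k_1=k_2\equiv k$ in eq.~(\ref{tad}), and
\begin{equation}
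v_\alpha-k\mu_\alpha=(\delta_0v_d,\,0,\,0,\,\delta_3v_3)
=\delta_0v_d\,(1,\,0,\,0,\,\eta x_3),
\label{dir}
\end{equation}
where $\delta_\alpha=1-k/k_\alpha$ and $\eta=\delta_3/\delta_0$. The neutrino
$\omega$ is proportional to the part of this vector orthogonal to
$v_\alpha$. If all three sleptons have equal soft terms at $\MS$, then
$\eta=0$. The soft terms of $H_d$ then affect the mass of the neutrino, but
not its direction.

Using $f(m_j^2)=0$, one checks directly that the left--handed charged
leptons, which are the eigenvectors of $A^TA$, are
\begin{equation}
\ell_j=N_j\left(1,\ \frac{d_i^2x_i}{d_i^2-m_j^2}\right).
\label{eig}
\end{equation}
The normalization $N_j^{-2}=1+\sum_id_i^4x_i^2/(d_i^2-m_j^2)^2$ is the
derivative of $zf(z)$ at $z=m_j^2$. By eq.~(\ref{sec}),
\begin{equation}
N_j^2=\frac{\prod_i(m_j^2-d_i^2)}{m_j^2\prod_{i\neq j}(m_j^2-m_i^2)},
\label{N}
\end{equation}
an instance of the eigenvector--eigenvalue identity \cite{DPTZ}. The
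$\ell_j$ span the space orthogonal to $v_\alpha$, so
$\sum_jN_j^2=1-\rho^2$. For $\eta=0$ the third column of the lepton mixing
matrix, $U_{j3}=\ell_j\cdot\omega$, is thus given by
$|U_{j3}|^2=N_j^2/(1-\rho^2)$. Neglecting squared mass ratios between
generations,
\begin{equation}
|U_{e3}|^2=\frac{r_2^2r_3^2-\rho^2}{1-\rho^2},\qquad
|U_{\mu3}|^2=\frac{r_3^2(1-r_2^2)}{1-\rho^2},\qquad
|U_{\tau3}|^2=\frac{1-r_3^2}{1-\rho^2}.
\label{U}
\end{equation}
At low $\tan\beta'$, top--bottom unification gives
$\rho\approx(m_b/m_t)\tan\beta'\approx0.02$. Then, to about one percent,
\begin{equation}
\sin\theta_{13}=\left.\frac{m_s\,m_b}{m_\mu m_\tau}\right|_{\MG},\qquad
\cos^2\theta_{13}\cos^2\theta_{23}=1-\left.\frac{m_b^2}{m_\tau^2}\right|_{\MG},
\label{sum}
\end{equation}
with the ratios understood as in eq.~(\ref{rdef}). The second relation
resembles the result $\cos\theta_{23}\simeq m_b/m_\tau$ of ref.~\cite{BD}.
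Sine and cosine are interchanged because the heavy neutrino here lies in
$H_d$ and not in $L_3$.

One relation survives when the third slepton has arbitrary soft terms. By
eqs.~(\ref{dir}) and (\ref{eig}),
\begin{equation}
U_{j3}\propto N_j\left[1+\frac{\eta\,d_3^2x_3^2}{d_3^2-m_j^2}\right].
\label{eta}
\end{equation}
Up to terms of order $m_\mu^2/d_3^2$ we have $x_3^2=r_3^{-2}-1$. The bracket
is then $1-\eta$ for the tau, and $1+\eta x_3^2$ for both the electron and
the muon. Unless the latter nearly vanishes, which would make $\theta_{23}$
small,
\begin{equation}
\left|\frac{U_{e3}}{U_{\mu3}}\right|=\frac{\tan\theta_{13}}{\sin\theta_{23}}
=\sqrt{\frac{r_2^2-\rho^2/r_3^2}{1-r_2^2}}
\label{robust}
\end{equation}
independently of $\eta$. This lies between 0.22 and 0.24 in all four
columns of Table~\ref{tab}. The best fit of ref.~\cite{NuFit} gives 0.218.

The neutrino mass indicates which column to use. For $\eta=0$ and
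$|\mu|\ll|\epsilon|$, eq.~(\ref{dir}) gives
$v_L\sin\xi\simeq|\delta_0|v_d$, and $v_d$ is fixed by unification. With
the values in eq.~(\ref{point}),
\begin{equation}
m_{\nu_3}\simeq\frac{(g^2+g'^2)\,\delta_0^2v_d^2}{4M}
\approx0.1\ {\rm eV}\times\delta_0^2\,\frac{10^{10}\ {\rm GeV}}{M}
\end{equation}
at $\MS$. The atmospheric scale is thus obtained for $M\sim10^{10}$ GeV
when the Higgs and slepton soft terms differ at order one. No
cancellation is needed. At this scale the Higgs mass requires $\tan\beta'$
close to one, which is what eq.~(\ref{sum}) assumes. The corresponding
column gives
\begin{equation}
\sin\theta_{13}=0.152\hbox{--}0.156,\qquad
\sin^2\theta_{23}=0.445\hbox{--}0.461 .
\label{num}
\end{equation}
Both are compatible with the measured $3\sigma$ ranges. Since $\delta_0$ is
unknown, $\MS$ is fixed only in order of magnitude. The table shows that
$\sin\theta_{13}$ changes by about 3\% per decade.

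Loop contributions \cite{Hirsch} are small at this scale. The
bottom--sbottom loop is of order $3h_b^2m_b^2/(8\pi^2\MS)\approx3$ meV, and
it lies along $H_d$ because no other $L_\alpha$ couples to quarks. The
tau--stau loop is about half as large. More generally, for $h_e,h_\mu\to0$
a $U(1)$ symmetry acts on $\epsilon_2L_1-\epsilon_1L_2$ and keeps this state
massless. In that limit loops can only change the effective value of
$\eta$ in the heavy eigenvector, so eq.~(\ref{robust}) is preserved. In the
first two columns the bottom loop is of order 600 eV and 0.4 eV, and would
have to be suppressed or cancelled.

The solar mass splitting needs another source. The R--Parity conserving
operator $\kappa_{ij}(\widehat L_i\widehat H_u)(\widehat L_j\widehat H_u)$
of the ordinary seesaw provides it for $\kappa^{-1}$ of a few times
$10^{15}$ GeV. This operator does not contain $H_d$. For $\eta=0$ it gives
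an arbitrary complex symmetric mass matrix to the two neutrinos orthogonal
to $\nu_3$, which can fit $\Delta m^2_{21}$, $\theta_{12}$ and the CP phase.
The state $\nu_3$ contains the $L_i$ only with amplitude
$|\mu/\epsilon|\simeq|1-\delta_0|\rho$. If the new mass matrix has norm of
order $m_{\nu_2}$, the shift in $U_{j3}$ is of order
$|1-\delta_0|\rho\,m_{\nu_2}/(m_{\nu_3}-m_{\nu_2})\approx0.004\,|1-\delta_0|$.

We next estimate the uncertainties, for $\MS=10^{10}$ GeV. The errors on
$m_b$ and $m_s$ are now about one percent, with central values \cite{AHS}
which agree with those we have used. Varying $\tan\beta'$ between 1 and 1.5
widens the interval for $r_3$ to 0.67--0.71. We expect two--loop running and
the change of renormalization scheme to contribute at the percent level.
The gluino correction to $m_b$ and $m_s$ \cite{HRS} is of relative order
$(\alpha_3/3\pi)\mu\tan\beta/\MS$. It is also at the percent level or
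below, because
$|\mu|\tan\beta\simeq|1-\delta_0||\epsilon|\tan\beta'$ carries no large
factor.

The dependence on $\eta$ is stronger. From eq.~(\ref{eta}), a small $\eta$
increases $\sin^2\theta_{23}$ by about $1.1\eta$, and $\sin\theta_{13}$ by a
fraction of about $1.1\eta$. For comparable scalar masses, $h_\tau$ splits
$\tilde m_3^2$ from $\tilde m_{1,2}^2$ by about 1.5\% per unit of $\ln Q$.
Universality at $\MG$ therefore leads to eq.~(\ref{robust}), but does not
by itself guarantee eq.~(\ref{num}). The latter assumes that $|\eta|$ is at
most a few percent.

The first generation cannot be unified. The equality $h_e=h_d$ at $\MG$
would require $r_1=m_d/\gamma m_e\approx2.4$, contrary to
eq.~(\ref{inter}). By eq.~(\ref{rot}) this can be evaded only for
$\cos\xi\lesssim0.42$, which is the regime of ref.~\cite{BDL}. At the point
(\ref{point}) we have $r_1\approx0.11$, or $h_e/h_d\approx0.05$ at $\MG$, so
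a GUT--breaking contribution of the size of $h_d$ is required. A
perturbation of this norm can change $h_\mu/h_s$ by up to
$m_d/m_s\approx5\%$. This limits the accuracy of $r_2$, and is comparable
to the 6\% by which eq.~(\ref{robust}) exceeds the best fit.

Finally, heavy superpartners have their usual costs. The weak scale is
fine tuned, and gauge unification is only approximate. At $\MG$ the coupling
$g_1$ exceeds $g_2=g_3$ by 3, 6, 7 and 9 percent in the four columns, and
the difference must come from thresholds which we have not computed.
Defining $\MG$ by $g_1=g_2$ instead would raise $r_2$ by 5\% and $r_3$ by
about 3\% in the third column. As in ref.~\cite{DFRV}, we have taken
eq.~(\ref{W}) as the theory below $\MG$. Doublet--triplet splitting and
proton decay have to be addressed in a complete GUT.

In conclusion, bilinear R--Parity violation with three generations extends
the freedom in $\tan\beta$ found in ref.~\cite{DFRV} from $b-\tau$ to
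$t-b-\tau$ unification, in terms of the physical ratio $\tan\beta'$. It also
allows $s-\mu$ unification for $\tan\beta'\le9$. The criterion is
eq.~(\ref{crit}), and the ranges in eq.~(\ref{main}) follow from it with
one--loop running and tree--level matching. With universal slepton soft
terms, the two VEVs which account for $m_b/m_\tau$ and $m_s/m_\mu$ also
give $\theta_{23}$ and $\theta_{13}$, in agreement with the data within the
theoretical uncertainties. In that case superpartners near $10^{10}$ GeV
imply $\theta_{23}<45^\circ$, which can be tested when the octant is
determined.

\begin{thebibliography}{99}
\bibitem{DFRV2} M. A. D\'\i az, J. Ferrandis, J. C. Rom\~ao and
J. W. F. Valle, hep-ph/9906343. It is noted there that $h_b$ can be as
large as $h_t$ at any $\tan\beta'$.
\end{thebibliography}

\end{document}
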